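# A short proof of the Pisier–Parcet inequality for $p$-orthogonal sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Parcet's inequality for multi-indexed $p$-orthogonal sums in noncommutative $L_p$-spaces, including the one-index case due to Pisier. We multiply the summands by random phases distributed according to a Riesz product and integrate by parts once. This replaces the Möbius inversion, free groups and Khintchine inequalities of the earlier proofs. For $d$ indices, the constant improves from $\mathrm k_d\,p^{d(d+1)/2}$ to $(2p)^d$, and the exponent $d$ is optimal.

## 1. The theorem

Throughout, $p=2m\ge 2$ is an even integer, $[n]=\{1,\dots,n\}$, and $\mathcal M$ is a von Neumann algebra with a faithful normal finite trace $\tau$. We do not require $\tau(1)=1$. Matrices with entries in $L_p(\tau)$ carry the norm of $L_p(\tau;S_p)=L_p(\tau\otimes\mathrm{Tr})$, and rectangular matrices are padded with zeros when necessary.

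A family $(f_\gamma)_{\gamma\in[n]^d}$ in $L_p(\tau)$ is **$p$-orthogonal with $d$ indices** if
$$
\tau\big(f_{h(1)}^*f_{h(2)}\cdots f_{h(p-1)}^*f_{h(p)}\big)=0
$$
whenever at least one of the $d$ coordinate functions of $h:[p]\to[n]^d$ is injective. For $\alpha\subseteq[d]$ and $\gamma=(j_1,\dots,j_d)$, write $\gamma_\alpha=(j_k)_{k\in\alpha}$. Then $\sum_\gamma f_\gamma\otimes e_{\gamma_\alpha,\gamma_{\alpha^c}}$ is the family arranged as a matrix with $n^{|\alpha|}$ rows and $n^{d-|\alpha|}$ columns.

**Theorem 1.** *Let $K_p=2\sqrt{p(p-1)}$. If $(f_\gamma)$ is $p$-orthogonal with $d$ indices, then*
$$
\Big\|\sum_{\gamma}f_\gamma\Big\|_p\le K_p^{\,d}\,\max_{\alpha\subseteq[d]}\Big\|\sum_\gamma f_\gamma\otimes e_{\gamma_\alpha,\gamma_{\alpha^c}}\Big\|_p .
$$

Since $K_p^{\,d}\le 2^dp^d\le 2^dp^{d(d+1)/2}$, this contains the main theorem of Parcet [4, Theorem 3.1], with $\mathrm k_d=2^d$.

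### Previous results

Pisier [5] proved the case $d=1$ with constant $\frac{3\pi}{2}p$. His proof has four stages:

1. Expand the $p$-th moment by Möbius inversion on the lattice of partitions of $[p]$.
2. Factorize each term through a product of free groups, using a form of Fell's absorption principle.
3. Bound the factors by a Khintchine inequality for free generators. This is proved with circular systems, non-crossing pairings and interpolation.
4. Estimate the Möbius coefficients and solve the resulting polynomial inequality.

Parcet [4] carried out this scheme on a product of $d$ partition lattices, by an induction starting from Pisier's theorem, and obtained the constant $\mathrm k_d\,p^{d(d+1)/2}$. Pisier's later operator space variant [6, §13] is modeled on the same proof. I know of no other proof for operators.

For functions, one-index $p$-orthogonality has recently been studied as *Type IV superorthogonality*. Gressman, Pierce, Roos and Yung [2] gave a short recursive proof of the scalar inequality, with constant $\sqrt{2(p!-1)}$. Zhang [9] treated Hilbert-space-valued functions. Pang [3] obtained a scalar constant slightly below the value $2p$ of [5, Theorem 2.1]. The last two proofs use partition identities, and all three rest on pointwise estimates for functions.

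### What is new

The main contribution is the proof of the one-index inequality in Section 3, which replaces all four stages above. The hypothesis is used once, to show that a single expectation vanishes. An integration by parts then leaves $p(p-1)/2$ terms, all satisfying the same Hölder-type bound.

Section 4 shows that the $d$-index theorem follows by direct iteration, with no further combinatorics. This lowers the exponent of $p$ from $d(d+1)/2$ to $d$. Section 5, which is not needed for Theorem 1, shows that the best constant is at least $(p-1)^d$.

The only facts used about noncommutative $L_p$-spaces are Hölder's inequality, polar decomposition, and positivity and cyclicity of the trace. No result of [4] or [5] is assumed.

Several ingredients are borrowed. Riesz products are classical. Trace inequalities like Lemma 2 are well known; compare [7, §1] and [5, Lemma 3.6]. The pattern of integrating by parts, applying a trace inequality and cancelling a power of the norm appears in Tropp's proof of the Gaussian matrix Khintchine inequality [8]. Iterating row and column estimates is standard for Khintchine inequalities; see [4, §1].

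## 2. A Hölder inequality

For $x=(x_1,\dots,x_n)$ in $L_p(\tau)$, put
$$
\begin{aligned}
S(x)&=\max\Big\{\Big\|\sum_j x_j^*x_j\Big\|_{p/2}^{1/2},\ \Big\|\sum_j x_jx_j^*\Big\|_{p/2}^{1/2}\Big\}\\
&=\max\Big\{\Big\|\sum_j x_j\otimes e_{j1}\Big\|_p,\ \Big\|\sum_j x_j\otimes e_{1j}\Big\|_p\Big\}.
\end{aligned}
$$
The first formula shows that $S(x)$ does not increase if we take adjoints, multiply the $x_j$ by scalars of modulus at most $1$, or multiply them all on one side by a fixed contraction in $\mathcal M$.

**Lemma 2.** *Let $a,b\ge0$ be integers with $a+b=p-2$. Let $B\in L_{p/a}(\tau)$ and $C\in L_{p/b}(\tau)$, where $p/0=\infty$. Then for all $n$-tuples $x,y$ in $L_p(\tau)$,*
$$
\Big|\sum_j\tau(x_j^*By_jC)\Big|\le S(x)\,S(y)\,\|B\|_{p/a}\|C\|_{p/b}.
$$

*Proof.* Assume $\|B\|_{p/a}=\|C\|_{p/b}=1$. By polar decomposition, $B=uG^a$ and $C=vH^b$, where $u,v$ are contractions and $G,H\ge0$ lie in the unit ball of $L_p(\tau)$. (Zeroth powers equal $1$. If $a=0$, take $u=B$ and $G=0$, and similarly if $b=0$.) Replacing $x_j$ by $u^*x_j$ and $y_j$ by $y_jv$, we may assume $u=v=1$.

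The form $(x,y)\mapsto\sum_j\tau(x_j^*G^ay_jH^b)$ is positive semidefinite. By Cauchy–Schwarz, it suffices to treat $y=x$. Put $q=p-2$ and
$$
g(k)=\sum_j\tau(x_j^*G^kx_jH^{q-k}),\qquad k=0,\dots,q .
$$
Hölder's inequality gives $g(0)\le S(x)^2$ and $g(q)\le S(x)^2$. With $w_j=Gx_j-x_jH$, expanding and using cyclicity gives
$$
g(k+1)-2g(k)+g(k-1)=\sum_j\tau\big(w_j^*G^{k-1}w_jH^{q-k-1}\big)\ge0\qquad(0<k<q).
$$
So $g$ is convex, and $g(a)\le S(x)^2$. $\square$

## 3. Proof of Theorem 1 for one index

Let $f=(f_1,\dots,f_n)$ be $p$-orthogonal. We prove that
$$
\Big\|\sum_jf_j\Big\|_p\le K_p\,S(f).\tag{1}
$$

**Random phases.** Let $\theta_1,\dots,\theta_n$ be independent, each with density $(1+\cos t)/2\pi$ on $[-\pi,\pi]$, and let $z_j=e^{i\theta_j}$. Then
$$
\mathbb E z_j=\tfrac12,\qquad \mathbb Ez_j^k=0\quad(k\ge2).\tag{2}
$$
The derivative of $(1+\cos t)^2$ is $-2\sin t\,(1+\cos t)$. Hence integration by parts gives
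$$
\mathbb E\big[2\sin\theta_j\,\phi\big]=\mathbb E\big[(1+\cos\theta_j)\,\partial_j\phi\big]\tag{3}
$$
for every trigonometric polynomial $\phi(\theta_1,\dots,\theta_n)$, where $\partial_j=\partial/\partial\theta_j$.

Define
$$
U=\sum_jz_jf_j,\qquad V=\sum_jz_jf_j^*,\qquad N=\big(\mathbb E\|U\|_p^p\big)^{1/p}.
$$
Since $V(\theta)=U(-\theta)^*$ and the density is even, we also have $\mathbb E\|V\|_p^p=N^p$. By (2),
$$
\Big\|\sum_jf_j\Big\|_p=2\|\mathbb EU\|_p\le2N.
$$
It therefore suffices to show that $N^2\le p(p-1)S(f)^2$.

**The hypothesis.** Expanding the product gives
$$
\mathbb E\,\tau\big((VU)^m\big)=\sum_{h:[p]\to[n]}\mathbb E\big[z_{h(1)}\cdots z_{h(p)}\big]\ \tau\big(f_{h(1)}^*f_{h(2)}\cdots f_{h(p-1)}^*f_{h(p)}\big)=0.\tag{4}
$$
Indeed, if $h$ is injective, the trace vanishes by $p$-orthogonality. If $h$ is not injective, the expectation vanishes by (2) and independence.

**Integration by parts.** By (4), telescoping, and cyclicity of the trace,
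$$
N^p=\mathbb E\,\tau\big((U^*U)^m-(VU)^m\big)=\sum_{k=0}^{m-1}\mathbb E\,\tau\big((U^*-V)W_k\big),
$$
where $W_k=U(VU)^{m-1-k}(U^*U)^k$. Now $U^*-V=-2i\sum_j\sin\theta_j\,f_j^*$. Applying (3) to $\phi=\tau(f_j^*W_k)$, we get
$$
N^p=-i\sum_{k=0}^{m-1}\mathbb E\sum_j\tau\big(x_j^*\,\partial_jW_k\big),\qquad x_j=(1+\cos\theta_j)f_j.\tag{5}
$$

**The estimate.** Each $W_k$ is a product of $p-1$ factors taken from $U,U^*,V$. Their derivatives are
$$
\partial_jU=iz_jf_j,\qquad\partial_jU^*=-i\bar z_jf_j^*,\qquad\partial_jV=iz_jf_j^* .
$$
By the product rule, the right side of (5) is a sum of $m(p-1)$ terms of the form
$$
-i\,\mathbb E\sum_j\tau(x_j^*By_jC).
$$
Here $(y_j)$ is one of the three families of derivatives above. The operators $B$ and $C$ do not depend on $j$. They are products of $a$ and $b$ factors, respectively, taken from $U,U^*,V$, with $a+b=p-2$.

For every $\theta$ we have $S(x)\le2S(f)$ and $S(y)=S(f)$. Hölder's inequality, first for $\tau$ and then for $\mathbb E$, gives
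$$
\mathbb E\big[\|B\|_{p/a}\|C\|_{p/b}\big]\le N^{p-2}.
$$
By Lemma 2, each term has modulus at most $2S(f)^2N^{p-2}$. Hence
$$
N^p\le p(p-1)\,S(f)^2N^{p-2}.
$$
Since $N$ is finite, $N^2\le p(p-1)S(f)^2$. This proves (1), which is Theorem 1 for $d=1$. $\square$

## 4. Proof of Theorem 1 for several indices

We use induction on $d$, for all $(\mathcal M,\tau)$ simultaneously. Let $d\ge2$, and write $\gamma=(j,\nu)$ with $j\in[n]$ and $\nu\in[n]^{d-1}$.

The family $F_j=\sum_\nu f_{j,\nu}$ is $p$-orthogonal with one index. Indeed, for distinct $j_1,\dots,j_p$, every term in the expansion of $\tau(F_{j_1}^*F_{j_2}\cdots F_{j_p})$ has an injective first coordinate. So (1) gives
$$
\Big\|\sum_\gamma f_\gamma\Big\|_p\le K_p\Big\|\sum_jF_j\otimes\xi_j\Big\|_p=K_p\Big\|\sum_\nu g_\nu\Big\|_p,\qquad g_\nu=\sum_jf_{j,\nu}\otimes\xi_j,
$$
where either $\xi_j=e_{j1}$ for all $j$, or $\xi_j=e_{1j}$ for all $j$.

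The family $(g_\nu)$ is $p$-orthogonal with $d-1$ indices in $L_p(\mathcal M\otimes M_n,\tau\otimes\mathrm{Tr})$. Indeed,
$$
(\tau\otimes\mathrm{Tr})\big(g_{\nu_1}^*g_{\nu_2}\cdots g_{\nu_p}\big)=\sum_{j_1,\dots,j_p}\tau\big(f_{j_1,\nu_1}^*f_{j_2,\nu_2}\cdots f_{j_p,\nu_p}\big)\,\mathrm{Tr}\big(\xi_{j_1}^*\xi_{j_2}\cdots\xi_{j_p}\big),
$$
and every term vanishes if $s\mapsto\nu_s$ has an injective coordinate. The induction hypothesis now gives
$$
\Big\|\sum_\gamma f_\gamma\Big\|_p\le K_p^{\,d}\max_{\beta\subseteq\{2,\dots,d\}}\Big\|\sum_{j,\nu}f_{j,\nu}\otimes\xi_j\otimes e_{\nu_\beta,\nu_{\beta^c}}\Big\|_p ,
$$
where the coordinates of $\nu$ are labelled $2,\dots,d$ and $\beta^c=\{2,\dots,d\}\setminus\beta$.

Finally, $\xi_j\otimes e_{\nu_\beta,\nu_{\beta^c}}$ is the matrix unit $e_{\gamma_\alpha,\gamma_{\alpha^c}}$, with $\alpha=\{1\}\cup\beta$ if $\xi_j=e_{j1}$ and $\alpha=\beta$ if $\xi_j=e_{1j}$. This completes the proof of Theorem 1. $\square$

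## 5. The exponent $d$ is optimal

Burkholder [1, Theorem 3.1] showed that the best constant in (1) for scalar martingale differences is $p-1$. Taking tensor powers gives a lower bound for $d$ indices. We include an explicit example for completeness.

**Proposition 3.** *Any constant that can replace $K_p^{\,d}$ in Theorem 1 for all $n$ is at least $(p-1)^d$, even for $\mathcal M=L_\infty([0,1]^d)$.*

*Proof.* Fix $0<r<1$. On $[0,1]$, let $I_j=[0,r^{pj}]$ and
$$
u_j=r^{-j}\big(\mathbf 1_{I_j}-r^p\,\mathbf 1_{I_{j-1}}\big),\qquad 1\le j\le n .
$$
Each $u_j$ has mean zero and is supported in $I_{j-1}$, where $u_1,\dots,u_{j-1}$ are constant. Thus $(u_j)$ is $p$-orthogonal.

For $1\le k\le n$, the set $I_{k-1}\setminus I_k$ has measure $c\,r^{pk}$, where $c=r^{-p}-1$. On this set,
$$
r^k\sum_ju_j=(1-r^p)\sum_{l=1}^{k-1}r^l-r^p=:a_k,\qquad r^{2k}\sum_ju_j^2\le1+\frac{(1-r^p)^2}{1-r^2}=:\sigma^2 .
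$$
On $I_n$ we likewise have $r^{2n}\sum_ju_j^2\le\sigma^2$. Therefore
$$
\frac{\|\sum_ju_j\|_p^p}{S(u)^p}\ge\frac{c\sum_{k=1}^na_k^p}{(cn+1)\,\sigma^p}.
$$
Since $a_k\to r+\dots+r^{p-1}$, the right side tends to $(r+\dots+r^{p-1})^p/\sigma^p$ as $n\to\infty$. This in turn tends to $(p-1)^p$ as $r\to1$.

Now put $f_{j_1,\dots,j_d}(t)=u_{j_1}(t_1)\cdots u_{j_d}(t_d)$ on $[0,1]^d$. By Fubini's theorem, this family is $p$-orthogonal with $d$ indices, and $\|\sum_\gamma f_\gamma\|_p=\|\sum_ju_j\|_p^d$. Each matrix $\sum_\gamma f_\gamma\otimes e_{\gamma_\alpha,\gamma_{\alpha^c}}$ is a tensor product of $d$ rows or columns with entries $u_j$, so its norm is $S(u)^d$. The claim follows. $\square$

The best constant in Theorem 1 therefore lies between $(p-1)^d$ and $\big(2\sqrt{p(p-1)}\big)^d$. We do not determine its exact value.

## References

1. D. L. Burkholder, *Sharp inequalities for martingales and stochastic integrals*, Astérisque 157–158 (1988), 75–94.
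2. P. T. Gressman, L. B. Pierce, J. Roos and P.-L. Yung, *A new type of superorthogonality*, arXiv:2212.08956.
3. Y. Pang, *A short proof of an identity related to Type IV superorthogonality*, arXiv:2312.15533.
4. J. Parcet, *Multi-indexed $p$-orthogonal sums in non-commutative Lebesgue spaces*, arXiv:math/0312275.
5. G. Pisier, *An inequality for $p$-orthogonal sums in non-commutative $L_p$*, Illinois J. Math. 44 (2000); arXiv:math/9907063.
6. G. Pisier, *Martingale inequalities and operator space structures on $L_p$*, Doc. Math. 19 (2014); arXiv:1209.1071.
7. G. Pisier and Q. Xu, *Non-commutative martingale inequalities*, Comm. Math. Phys. 189 (1997), 667–698.
8. J. A. Tropp, *Second-order matrix concentration inequalities*, arXiv:1504.05919.
9. J. Zhang, *On Type IV superorthogonality*, arXiv:2312.01717.
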